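# The cohomology ring of a symplectic cut, by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausmann and Knutson computed the rational cohomology ring of one symplectic cut from the original manifold and the other cut. Their proof rests on the theorem that the moment map is a perfect Morse–Bott function. We give a short proof that uses neither this theorem nor the Smith theory or equivariant cohomology behind it. The point is that certain cup products on an $(n-1)$-dimensional level set vanish, because both factors come from a space of dimension $n-2$.

## 1. The theorem

Let $T=S^1$ act on a symplectic $n$-manifold $M$ with moment map $f$, and let $0$ be a regular value. Put
$$M_-=\{f\le0\},\qquad M_+=\{f\ge0\},\qquad M_0=f^{-1}(0).$$
Collapsing the orbits in $M_0$ turns these spaces into Lerman's cuts $C_-$, $C_+$ [Le] and the reduced space $C_0$. We write $p$ for quotient maps and $i$ for inclusions. Cohomology is rational unless stated otherwise. Define the ring
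$$K=\ker\bigl(p^*-i^*:\ H^*(C_-)\oplus H^*(M)\to H^*(M_-)\bigr).$$
Let $\delta:H^*(M_-,M_0)\to K$ be the map with components
$$H^*(M_-,M_0)\cong H^*(C_-,C_0)\to H^*(C_-),\qquad H^*(M_-,M_0)\cong H^*(M,M_+)\to H^*(M).$$

**Theorem** (Hausmann–Knutson [HK]). *If $M_-$ is compact, then $H^*(C_+)\cong K/\operatorname{im}\delta$ as graded rings.*

In [HK], $M$ is tacitly compact. Some such assumption is necessary: for $M=\mathbb C$ and $f=1-|z|^2$, both $M$ and $C_-$ are contractible, but $C_+=S^2$.

### Earlier proofs

The proof in [HK] is the simplest I know. It combines a Mayer–Vietoris argument with the surjectivity of $H^*(M)\to H^*(M_\pm)$. That surjectivity is the hard part, and it is obtained by quoting the perfection of $f$. Perfection has three standard proofs, each adding a further theory to basic Morse–Bott theory.

1. Frankel [Fr] (see [At] for the symplectic case) uses the Thom isomorphism to get the Morse–Bott inequality. The opposite inequality is Floyd's theorem from Smith theory.
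2. Kirwan [Ki], following Atiyah and Bott [AB], passes to equivariant cohomology. She uses the equivariant Thom isomorphism and the fact that the equivariant Euler classes are not zero divisors, and then returns to ordinary cohomology. A short account of the equivariant step is in [TW, §§2–3].
3. One can close up the unstable manifolds into cycles, as in [HL] and [MT]. This needs control of broken gradient lines, and transversality can fail when the action is not semifree.

### What is new

The new ingredient is the proof of the Lemma in §3, which replaces perfection by a dimension count on one handle. The whole proof of the theorem takes little more than a page and quotes only Mayer–Vietoris, Poincaré–Lefschetz duality and handle attachment. It uses no Smith theory, equivariant cohomology, Thom isomorphism, Morse inequalities or transversality.

The proof also needs fewer hypotheses. It uses only the following.

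> **(H)** $M_-$ is compact and oriented, $T$ acts smoothly on $M_-$, and $f|_{M_-}$ is an invariant Morse–Bott function whose critical points are exactly the fixed points.

A moment map satisfies (H) when $M_-$ is compact. Indeed $df=\pm\iota_\xi\omega$, where $\xi$ generates the action, and $f=\text{const}+\frac12\sum w_j|z_j|^2$ in equivariant Darboux coordinates at a fixed point. The action need not extend over $M_+$. Section 4 shows that the same proof gives the theorem with the more general coefficients anticipated in [HK, Remark 1.5].

The final gluing step is adapted from [HK]. Rotating the positive and negative normal directions independently is familiar from wall-crossing [GS], and the idea that an extra circle lowers a dimension underlies approach 3. For moment maps, the statement of the Lemma can also be deduced from Kirwan's theorems. It is the proof that I believe to be new.

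## 2. Three standard tools

**Gluing.** Let $L\subset X$ be a closed neighbourhood deformation retract, $g:L\to L'$ a map, and $X'=X\cup_gL'$. Then $H^*(X',L')\cong H^*(X,L)$, and there is an exact Mayer–Vietoris sequence
$$\cdots\to H^{k-1}(L)\to H^k(X')\to H^k(X)\oplus H^k(L')\to H^k(L)\to\cdots.$$
In particular, classes on $X$ and $L'$ that agree on $L$ come from a class on $X'$.

**Duality.** Let $Q$ be a compact oriented manifold or orbifold with boundary. Then the image $I$ of $H^*(Q)\to H^*(\partial Q)$ satisfies $I=I^\perp$ for the cup product pairing on $\partial Q$.

Indeed, $Q$ is a rational homology manifold with boundary, so it satisfies Poincaré–Lefschetz duality ([Sa], [Br, Ch. V]). If $d$ is the connecting map of the pair $(Q,\partial Q)$, then
$$\langle b\smile i^*a,[\partial Q]\rangle=\pm\langle db\smile a,[Q,\partial Q]\rangle .$$
So $b\in I^\perp$ if and only if $db=0$, that is, $b\in I$.

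**Handles** [Wa, §4]. Write $W_t=\{f\le t\}$ and $M_t=f^{-1}(t)$. Let $s<t\le0$ be regular values with exactly one critical value between them, and let $F$ be the critical set at that level. Let $D^\pm$ and $S^\pm$ be the unit disc and sphere bundles of the positive and negative normal bundles of $F$, for an invariant metric. Then $W_t$ is equivariantly homeomorphic to $W_s$ with the handle $D^-\times_FD^+$ attached along a smooth equivariant embedding $S^-\times_FD^+\hookrightarrow M_s$.

The ranks may vary over the components of $F$. Where a rank is zero the sphere bundle is empty, and what follows applies unchanged.

## 3. The proof

Assume (H). Regular levels in $M_-$ contain no fixed points, so $T$ acts on them with finite stabilizers.

**Lemma.** *For every regular value $t\le0$, the subspaces*
$$A_t=i^*H^*(W_t)\qquad\text{and}\qquad B_t=p^*H^*(M_t/T)$$
*of $H^*(M_t)$ are equal.*

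*Proof.* The level $M_t$ bounds $W_t$. It also bounds the mapping cylinder of $p:M_t\to M_t/T$, which is the oriented orbifold $M_t\times_TD^2$. Duality gives $A_t=A_t^\perp$ and $B_t=B_t^\perp$. So it suffices to prove $A_t\perp B_t$, since each space then contains the other. We do this by showing that both are pulled back from a space $Z$ with $H^{n-1}(Z)=0$.

Induct on the number of critical values below $t$. If there are none, $W_t$ is empty. Otherwise write $W_t=W_s\cup(D^-\times_FD^+)$ as above, where $A_s=B_s$. Then $M_t=V\cup E$, where $V\subset M_s$ is the closure of the complement of the attaching region, and
$$E=D^-\times_FS^+,\qquad \Sigma=V\cap E=S^-\times_FS^+ .$$
Since $\Sigma=\partial V$ has an invariant collar in $V$, the pair $(V,\Sigma)$ has the equivariant homotopy extension property.

**Step 1: the space $Z$.** The circle $T$ acts on $E$ by $(x,y)\mapsto(\theta x,\theta y)$. *Because $T$ fixes $F$*, a second circle $T'$ acts on $E$ by
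$$(x,y)\mapsto(x,\theta y).$$
It has finite stabilizers, and so does $T\times T'$ on $\Sigma$. Let $Z$ be the quotient of $M_t$ obtained by collapsing the $T$-orbits in $V$ and the $T'$-orbits in $E$.

Thus $Z$ consists of the $(n-2)$-dimensional orbifolds $V/T$ and $E/T'$, attached along their $(n-3)$-dimensional boundaries to the $(n-4)$-dimensional orbifold $\Sigma/(T\times T')$. Hence $H^{n-1}(Z)=0$. Any map on $M_t$ that is $T$-invariant on $V$ and $T'$-invariant on $E$ factors through $Z$.

**Step 2: shrinking $x$ shows that $B_t$ comes from $Z$.** Extend the homotopy $((1-\tau)x,y)$, $0\le\tau\le1$, equivariantly from $E$ to $M_t$. This deforms the identity of $M_t$ to an equivariant map $\sigma$ with $\sigma(x,y)=(0,y)$ on $E$.

The map $p\sigma$ is $T$-invariant. On $E$ it is also $T'$-invariant, because $p(0,\theta y)=p(0,y)$. So $p$ is homotopic to a map that factors through $Z$.

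**Step 3: shrinking $y$ shows that $A_t$ comes from $Z$.** The homotopy $(x,(1-\tau)y)$ moves $E$ within the handle and keeps $\Sigma$ in $M_s$. Extend it equivariantly over $V$, keeping $V$ in $M_s$. This deforms the inclusion $M_t\subset W_t$ to an equivariant map
$$\rho:M_t\to X:=M_s\cup D^-,\qquad \rho(V)\subset M_s,\qquad \rho(x,y)=(x,0)\ \text{ on }E,$$
where $D^-$ is the core of the handle. Let $\pi:X\to X'$ collapse the $T$-orbits in $M_s$. Then $\pi\rho$ is $T$-invariant on $V$ and $T'$-invariant on $E$, so it factors through $Z$.

Now let $\alpha\in H^*(W_t)$. Its restriction to $M_s$ lies in $A_s=B_s$. By gluing, $\alpha|_X=\pi^*\alpha'$ for some $\alpha'\in H^*(X')$. Hence $\alpha|_{M_t}=(\pi\rho)^*\alpha'$ comes from $Z$. ∎

*Proof of the Theorem.* By the Lemma, every class on $M_-$ agrees on $M_0$ with a class from $C_0$, and conversely. Since $C_-=M_-\cup_{M_0}C_0$, gluing shows that
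$$H^*(C_-)\to H^*(M_-)\quad\text{and}\quad H^*(C_-)\to H^*(C_0)\quad\text{are onto.}\tag{$*$}$$
Let $C$ be $M$ with the orbits in $M_0$ collapsed, so that
$$C=M\cup_{M_-}C_-=C_+\cup_{C_0}C_- .$$
By the first surjection, the Mayer–Vietoris sequence of the first decomposition has zero connecting maps. So pullback is an isomorphism of graded rings $H^*(C)\to K$. By the second surjection and the second decomposition, every class on $C_+$ extends to $C$. Hence $H^*(C_+)$ is the quotient of $K$ by the image of $H^*(C,C_+)$.

The pullbacks from $H^*(C,C_+)$ to $H^*(C_-,C_0)$ and to $H^*(M,M_+)$ are excision isomorphisms, and they induce the same isomorphism onto $H^*(M_-,M_0)$. So this image is $\operatorname{im}\delta$. ∎

## 4. Complements

Nothing below is needed for the Theorem.

**Where the hypothesis enters.** The tools of §2 apply to any invariant Morse–Bott function, but the Theorem does not. Let $T$ rotate $z_1$ on $S^3\subset\mathbb C^2$, and take $f=|z_2|^2-|z_1|^2$. Then $M\cong C_-\cong S^3$ and $C_+\cong S^2\times S^1$, so the formula fails in degree one. Here the critical circle in $M_-$ is not fixed, so Step 1 is unavailable.

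**Perfection is a corollary.** For a closed Hamiltonian manifold, apply the Lemma to $f$ and to $-f$. Every class on $M_-$ then agrees on $M_0$ with a class on $M_+$, and so extends to $M$. Since $f$ may be shifted by a constant, $H^*(M)\to H^*(W_t)$ is onto for every regular $t$. This is the rational perfection of $f$.

**Blow-ups.** Let $F$ be a closed submanifold, with complex normal bundle, of any oriented manifold $M$. Its normal disc bundle $M_-$ satisfies (H) with $f=|z|^2-1$, and $C_+$ is the blow-up along $F$. So the formula computes the cohomology ring of the blow-up. The surjectivity of $H^*(M)\to H^*(M_-)$ used in [HK] can fail here, as it does for an elliptic curve in $\mathbb{CP}^3$.

**Other coefficients** ([HK, Remark 1.5]). *Let $w$ be the least common multiple of the orders of the finite stabilizers in $M_-$. The Theorem holds over every commutative ring $R$ in which $w$ is invertible.*

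It suffices to prove $(*)$ over $R$. As in [PT, §4], we start with finite coefficients. Put $\Lambda=\mathbb Z[1/w]$, and let $m\ge2$ be prime to $w$. The orbifolds $M_t\times_TD^2$ are oriented $\Lambda$-homology manifolds with boundary. Over the self-injective ring $\mathbb Z/m$, homology and cohomology of finite complexes are dual. So Duality, the Lemma and $(*)$ hold over $\mathbb Z/m$ with the same proofs.

Hence $M_-\to C_-$ and $C_0\to C_-$ are injective on $H_*(-;\mathbb Z/m)$, and therefore on its submodule $H_*(-;\Lambda)/m$. A map of finitely generated $\Lambda$-modules that is injective modulo every such $m$ is injective with pure image, and so is split injective. The universal coefficient theorem now gives $(*)$ over $R$.

**The equivariant version** ([HK, Remark 1.6]). Let a compact Lie group $G$ act on $M$, commuting with $T$ and preserving $f$ and the orientation. Choose a closed $k$-connected free $G$-manifold $P$ with $P/G$ orientable. A Stiefel manifold will do, multiplied if necessary by a large sphere on which $G$ acts through a reflection.

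Then $M\times_GP$ satisfies (H), and its cuts are $C_\pm\times_GP$. So $(*)$ holds for $H_G^*$ in degrees below $k$, and hence in all degrees, since $k$ is arbitrary. The deduction of the Theorem from $(*)$ is unchanged.
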